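# A short proof of the Carleson perturbation theorem for elliptic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akman, Hofmann, Martell and Toro proved that, in a 1-sided NTA domain with the capacity density condition, a Carleson condition on the disagreement of two elliptic operators gives $\omega_L\in A_\infty(\omega_{L_0})$, and that a small Carleson norm gives $\omega_L\in RH_p(\omega_{L_0})$. We prove both statements at once, by one integration by parts and the maximum principle. The proof uses only classical estimates for a single operator, and it gives an explicit relation between $p$ and the Carleson norm.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^{n+1}$, $n\ge2$, be a domain, bounded or not. Put $\delta(X)=\operatorname{dist}(X,\partial\Omega)$ and $d=\operatorname{diam}\partial\Omega\in(0,\infty]$. For $x\in\partial\Omega$ write $\Delta(x,r)=B(x,r)\cap\partial\Omega$.

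As in [AHMT], $\Omega$ is *1-sided NTA* if it satisfies the first two conditions below. The third is the *capacity density condition* (CDC).

* For each $\Delta=\Delta(x,r)$ with $r<d$ there is a *corkscrew point* $X_\Delta$ with $B(X_\Delta,c_0r)\subset B(x,r)\cap\Omega$.
* Any $X,Y\in\Omega$ are joined by a chain of at most $C\big(2+\log_2^+\frac{|X-Y|}{\min(\delta(X),\delta(Y))}\big)$ consecutively intersecting balls in $\Omega$, each with diameter comparable to its distance to $\partial\Omega$.
* $\operatorname{Cap}_2(\overline{B(x,r)}\setminus\Omega,B(x,2r))\ge c_1r^{n-1}$ for $x\in\partial\Omega$ and $0<r<d$.

Let $L=-\operatorname{div}A\nabla$ and $L_0=-\operatorname{div}A_0\nabla$. The matrices are real, measurable and not necessarily symmetric. Both satisfy $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$. Write $\omega^X,\omega_0^X$ for the elliptic measures and $G,G_0$ for the Green functions. Set
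$$E=A-A_0,\qquad \varrho(Y)=\|E\|_{L^\infty(B(Y,\delta(Y)/2))}.$$
The Carleson norm of [AHMT] is
$$\kappa=\sup_{\Delta,B'}\ \frac1{\omega_0^{X_\Delta}(B'\cap\partial\Omega)}\int_{B'\cap\Omega}G_0(X_\Delta,Y)\frac{\varrho(Y)^2}{\delta(Y)^2}\,dY .$$
Here $\Delta=\Delta(x,r)$ with $r<d$, and $B'=B(x',r')$ with $x'\in\Delta(x,2r)$ and $r'<c_0r/4$.

Let $k^X=d\omega^X/d\omega_0^X$ when $\omega^X\ll\omega_0^X$. We write $[\omega]_{RH_p(\omega_0)}\le C$ if these densities exist and
$$\Big(\frac1{\omega_0^{X_0}(\Delta)}\int_\Delta (k^{X_0})^p\,d\omega_0^{X_0}\Big)^{1/p}\le C\,\frac{\omega^{X_0}(\Delta)}{\omega_0^{X_0}(\Delta)}\tag{1.1}$$
whenever $\Delta=\Delta(x,r)$, $X_0=X_{\Delta(x_0,r_0)}$, $B(x,r)\subset B(x_0,r_0)$ and $r_0<d$. The class $A_\infty(\omega_0)$ is the union of the classes $RH_p(\omega_0)$, $p>1$.

### Results

For $1<p<\infty$ let $p'=p/(p-1)$ and
$$\theta(p)=p^{-2}\log(2p').$$

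**Theorem 1.** *Let $\Omega$ be a 1-sided NTA domain with the CDC. There are $c,C>0$, depending only on $n$, $\Lambda$ and the 1-sided NTA and CDC constants, such that for every $1<p<\infty$,*
$$\kappa\le c\,\theta(p)\quad\Longrightarrow\quad[\omega]_{RH_p(\omega_0)}\le C .$$

This contains both parts of the main theorem of [AHMT], Theorem 1.5 there.

**(a)** If $\kappa<\infty$, then $\omega\in A_\infty(\omega_0)$. Indeed $\theta(p)\to\infty$ as $p\to1$, and one can take $p'=2e^{4\kappa/c}$.

**(b)** Given $p$, if $\kappa\le\varepsilon_p:=c\,\theta(p)$, then $\omega\in RH_p(\omega_0)$.

Theorem 1 comes from a statement that needs no quantitative geometry. Put
$$B_Y=B(Y,\delta(Y)/8),\qquad V(Y)=\frac{\|E\|^2_{L^\infty(B_Y)}}{\delta(Y)^2},\qquad \mathcal G\phi(X)=\int_\Omega G_0(X,Y)\phi(Y)\,dY .$$

**Theorem 2.** *Let $\Omega$ be a domain whose boundary points are all Wiener regular, and let $K=\sup_\Omega\mathcal GV$. There is $c=c(n,\Lambda)>0$ such that, if $K\le c\,\theta(p)$, then for every $X\in\Omega$*
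$$\omega^X\ll\omega_0^X\qquad\text{and}\qquad\|k^X\|_{L^p(\omega_0^X)}\le2 .$$

### Earlier proofs and what is new

For symmetric operators, small-constant results of this kind are due to Fefferman, Kenig and Pipher [FKP] in Lipschitz domains, and to Milakis, Pipher and Toro [MPT] in chord-arc domains.

In [AHMT], part (b) uses dyadic tent-space duality, approximation of the coefficients, and the square function estimates of the companion paper [AHMT2]. Part (a) also uses sawtooth domains, a projection lemma and extrapolation of Carleson measures.

The simplest proof of (a) that I know is by Feneuil and Poggi [FP], who also treat more general operators and perturbations; see [CDMT] for related results. It avoids sawtooths and extrapolation. It first proves a square function estimate for solutions of $L$. It then proves, following [KKPT] and [CHMT], that Carleson measure estimates for bounded solutions imply $A_\infty$. As [CHMT] points out, this route does not give the small-constant statement.

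The new contributions here are Theorem 2, the explicit threshold $\theta(p)$, and a single proof of (a) and (b). The proof uses no square functions, maximal functions, dyadic cubes, stopping times, doubling estimates or theory of weights. Its inputs are the three classical facts in Section 2, and no lemma of the papers above is used.

Several ideas are borrowed. Integration by parts against $G_0$, with absorption of the error, appears in [CHMT] and [FP]. The use of a convex function of two solutions is the Bellman function method [NT]. Theorem 2 is an analogue of the reverse Hölder inequality for exponentials of BMO martingales [Ka, Chapter 3], with $K$ in the role of the squared BMO norm. Lemmas 5 and 6 are standard, and I prove them to keep the paper self-contained.

## 2. Classical tools

Write $\langle F\rangle_B$ for the Lebesgue average of $F$ over $B$. Constants $c,C$ never depend on $p$, $\kappa$ or $K$. The following facts hold for every operator with ellipticity constant $\Lambda$, including transposes.

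**(I) Interior estimates** [GT, Chapter 8]. Weak solutions are continuous and obey the maximum principle. On unbounded sets we count $\infty$ as a boundary point. If $w\ge0$ is a solution in $B(X,r)$, then $w\approx w(X)$ on $B(X,r/2)$ (Harnack's inequality). Moreover, for some $\sigma=\sigma(n,\Lambda)>0$,
$$|w-w(X)|\le C\eta^\sigma w(X)\quad\text{on }B(X,\eta r),\qquad 0<\eta\le\tfrac12.\tag{2.1}$$
If $w>0$ is a continuous supersolution in $\Omega$, then testing with $\zeta^2/w$ for a cutoff $\zeta$ gives
$$\langle|\nabla\log w|^2\rangle_{B_Y}\le C\delta(Y)^{-2}.\tag{2.2}$$

**(II) Elliptic measure and Green function** [GW]. Suppose all boundary points are Wiener regular, as they are under the CDC. For $f\in C_c(\partial\Omega)$, the function $\int f\,d\omega^X$ is the solution that is continuous on $\overline\Omega$, equals $f$ on $\partial\Omega$, and vanishes at $\infty$. We have $\omega^X(\partial\Omega)\le1$.

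The Green function is positive, $G_L(X,Y)=G_{L^\top}(Y,X)$, and
$$G(X,Y)\le C|X-Y|^{1-n},\qquad G(X,Y)\ge c|X-Y|^{1-n}\ \text{ if }|X-Y|\le\delta(Y)/2.\tag{2.3}$$
The function $G(\cdot,Y)$ is a solution away from $Y$. If $\phi$ is bounded with compact support in $\Omega$, then $U=\int G(\cdot,Y)\phi(Y)\,dY$ is a continuous weak solution of $LU=\phi$. Both functions vanish continuously on $\partial\Omega$ and at $\infty$.

For unbounded $\Omega$, as usual, $\omega$ and $G$ are the increasing limits of the corresponding objects for $\Omega\cap B(0,R)$. Decay at $\infty$ follows by comparison with the fundamental solution of $L$, extended by $-\Delta$ outside $\Omega$.

**(III) Boundary decay** (Maz'ya's estimate [HKM, Theorem 6.18], together with the maximum principle). Under the CDC there is $N=N(n,\Lambda,c_1)\ge2$ with the following property. Let $x\in\partial\Omega$, $0<r<d$ and $m\ge0$. If $v\le m$ is a solution in $\Omega\cap B(x,r)$ that vanishes continuously on $\Delta(x,r)$, then
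$$v(Y)\le m/2\qquad\text{for }Y\in\Omega,\ |Y-x|\le r/N .$$

## 3. Proof of Theorem 2

In this section constants depend only on $n$ and $\Lambda$, unless indicated. We put $\gamma=1/p'$, so that $1-\gamma=1/p$. The hypothesis on $K$ enters only through the following lemma.

**Lemma 3.** *Let $h>0$ solve $L_0h=0$ in $\Omega$, and let $H=h^\gamma$. Let $B=B(X,\eta\delta(X))$ with $0<\eta\le1/16$, and let $g(Y)=\langle G_0(\cdot,Y)\rangle_B$. Then*
$$\int_\Omega gH|E|^2\big(|\nabla\log g|^2+|\nabla\log h|^2\big)\le C_\eta\,pK\,\langle H\rangle_B .$$

*Proof.* By (II), $g$ is positive and continuous, and $L_0^\top g=|B|^{-1}\mathbf 1_B\ge0$.

We have $g\le C_\eta\, g(Y)$ on $B_Y$ for every $Y\in\Omega$. If $2B_Y$ misses $B$, this is Harnack's inequality. Otherwise $\delta(Y)\approx\delta(X)$ and $B\subset B(Y,\delta(Y)/2)$. Then (2.3) gives $g(Y)\ge c\,\delta(X)^{1-n}$ and $\sup g\le C_\eta\,\delta(X)^{1-n}$.

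Call the integrand $F$. The bound just proved, Harnack's inequality for $h$, and (2.2) give $\langle F\rangle_{B_Y}\le C_\eta\, (gHV)(Y)$. Since $Z\in B_Y$ whenever $|Y-Z|<\delta(Z)/9$, Fubini's theorem yields
$$\int_\Omega F\le C\int_\Omega\langle F\rangle_{B_Y}\,dY\le C_\eta\int_\Omega gHV=C_\eta\,\langle\mathcal G(HV)\rangle_B .$$

It remains to show that $\mathcal G(HV)\le pKH$. Let $t>0$ and let $S\subset\{Y\in\Omega:h(Y)>t\}$ be compact. On $S$ we have $\mathcal G(V\mathbf 1_S)\le K\le Kh/t$. By the maximum principle in $\Omega\setminus S$, the bound $\mathcal G(V\mathbf 1_S)\le Kh/t$ holds throughout $\Omega$. Exhausting $\{h>t\}$ by compact sets, we get
$$\mathcal G(V\mathbf 1_{\{h>t\}})\le K\min(1,h/t).$$
Since $H=\int_0^\infty\gamma t^{\gamma-1}\mathbf 1_{\{h>t\}}\,dt$, it follows that
$$\mathcal G(HV)\le K\int_0^\infty\gamma t^{\gamma-1}\min(1,h/t)\,dt=\frac{Kh^\gamma}{1-\gamma}=pKH.\qquad\square$$

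*Proof of Theorem 2.* It suffices to prove that, for $0\le f\in C_c(\partial\Omega)$ and $\epsilon>0$,
$$\int f\,d\omega^X\le2\Big(\epsilon+\int f^{p'}d\omega_0^X\Big)^{\gamma}\qquad\text{for all }X\in\Omega.\tag{3.1}$$
Indeed, letting $\epsilon\to0$ shows that $f\mapsto\int f\,d\omega^X$ extends to a functional of norm at most $2$ on $L^{p'}(\omega_0^X)$. The theorem follows by duality.

We suppose that (3.1) fails and prove that $K\ge c'\theta(p)$ for some $c'=c'(n,\Lambda)>0$. The theorem then holds with $c=c'/2$.

**Step 1: the worst point.** Let
$$u(X)=\int f\,d\omega^X,\qquad h(X)=\epsilon+\int f^{p'}d\omega_0^X .$$
The ratio $u/h^\gamma$ is continuous on $\overline\Omega$, is at most $1$ on $\partial\Omega$, and vanishes at $\infty$. So it attains its maximum $M>2$ at some $X\in\Omega$.

Multiply $u$ and $h$ by constants so that $u(X)=h(X)=1$. Put $H=h^\gamma$ and $s=u/H$. Then $0\le s\le1$. Since $s\le1/M<1/2$ on $\partial\Omega$, the set $\{s\ge1/2\}$ is a compact subset of $\Omega$.

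On $B(X,\delta(X)/2)$, concavity and Harnack's inequality give
$$u\le H\le1+\gamma(h-1)\le1+C_1\gamma .$$
Thus $1+C_1\gamma-u$ is a nonnegative $L$-solution in that ball, with value $C_1\gamma$ at $X$. Apply (2.1) to this function and to $h$. We can then fix $\eta=\eta(n,\Lambda)\le1/16$ so that $u\ge1-\gamma/8$ and $H\le1+\gamma/8$ on $B=B(X,\eta\delta(X))$. Hence
$$s\ge1-\gamma/4\quad\text{on }B.\tag{3.2}$$

**Step 2: a convex function.** Define $\Phi\in C^{1,1}[0,1]$ by
$$\Phi=0\ \text{ on }[0,\tfrac12],\qquad\Phi''(t)=(1+\gamma-t)^{-2}\ \text{ for }t>\tfrac12 .$$
Let $\Psi(t)=t\Phi'(t)-\Phi(t)$, so that $\Psi'(t)=t\Phi''(t)$. For $t>\frac12$ we have $\Phi'(t)=(1+\gamma-t)^{-1}-(\frac12+\gamma)^{-1}$. Therefore
$$0\le\Phi'\le\sqrt{\Phi''}\le1/\gamma,\qquad\Psi\ge\Phi'/2.\tag{3.3}$$

One more integration gives $\Phi(1-\gamma/4)=y-1-\log y$, where $y=5\gamma/(2+4\gamma)\le5/6$. This expression is continuous and positive for $0<\gamma\le1$, and is asymptotic to $\log(1/\gamma)$ as $\gamma\to0$. By (3.2),
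$$\Phi(s)\ge c\log(2/\gamma)=c\log(2p')\quad\text{on }B.\tag{3.4}$$

**Step 3: integration by parts.** The idea is that $H\Phi(u/H)$ is a convex function of $(u,h)$. If $E=0$, it is a compactly supported subsolution and must vanish. In general, convexity leaves only an error that is quadratic in $E$.

Take $g$ as in Lemma 3 and put $a=\nabla\log g$, $b=\nabla\log h$. From now on $\Phi,\Phi',\Phi'',\Psi$ are evaluated at $s$. The functions $H\Phi$, $g\Phi'$ and $\gamma h^{\gamma-1}g\Psi$ have compact support in $\Omega$. They lie in $W^{1,2}$ by the chain rule [GT, Theorem 7.8], and
$$\nabla(H\Phi)=\Phi'\nabla u-\Psi\nabla H.$$
Use them, in this order, as test functions in the equations $L_0^\top g=|B|^{-1}\mathbf 1_B$, $Lu=0$ and $L_0h=0$:
$$\begin{aligned}
\langle H\Phi\rangle_B&=\int g\,(\Phi'A_0\nabla u-\Psi A_0\nabla H)\cdot a,\\
0&=\int g\,A\nabla u\cdot(\Phi'a+\Phi''\nabla s),\\
\frac\gamma p\int gH\Psi\,A_0b\cdot b&=\int g\,A_0\nabla H\cdot(\Psi a+s\Phi''\nabla s).
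\end{aligned}$$
Add the first and third identities and subtract the second. Substituting $\nabla H=\gamma Hb$ and $\nabla u=H(\nabla s+\gamma sb)$, we obtain
$$\begin{aligned}
&\langle H\Phi\rangle_B+\int gH\Big[\Phi''A\nabla s\cdot\nabla s+\frac\gamma p\Psi\,A_0b\cdot b\Big]\\
&\qquad=-\int gH\Big[\Phi'E\nabla s\cdot a+\gamma s\Phi''Eb\cdot\nabla s+\gamma s\Phi'Eb\cdot a\Big].
\end{aligned}$$

By ellipticity and (3.3), the bracket on the left is at least
$$Q:=\frac1\Lambda\Big(\Phi''|\nabla s|^2+\frac{\gamma\Phi'}{2p}|b|^2\Big).$$
By (3.3) and Young's inequality, the bracket on the right has absolute value at most
$$\sqrt{\Phi''}\,|\nabla s|\,|E|\,(|a|+|b|)+\sqrt{\gamma\Phi'}\,|b|\,|E|\,|a|\ \le\ Q+p\Lambda|E|^2(|a|^2+|b|^2).$$
The integral $\int gHQ$ is finite, since its integrand is locally integrable and compactly supported. Cancel it and apply Lemma 3:
$$\langle H\Phi\rangle_B\le p\Lambda\int gH|E|^2(|a|^2+|b|^2)\le Cp^2K\,\langle H\rangle_B .$$
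With (3.4) this gives $c\log(2p')\le Cp^2K$, that is, $K\ge c'\theta(p)$. $\square$

## 4. Proof of Theorem 1

Now $\Omega$ is 1-sided NTA with the CDC, and constants may also depend on its geometric constants. We first show that $\kappa$ controls the potential of the part of $V$ near the boundary. We then discard the coefficients far from the boundary, and finally change the pole.

Let $X,P\in\Omega$ and $\Pi=2+|X-P|/\min(\delta(X),\delta(P))$. Harnack chains give a constant $\beta$ such that, for every solution $w\ge0$ in $\Omega$,
$$w(X)\le\Pi^\beta w(P),\qquad G(X,P)\ge c\,\Pi^{-\beta}\delta(P)^{1-n}.\tag{4.1}$$
For the second bound, follow the chain from $X$ until it first reaches $B(P,\delta(P)/2)$, and use (2.3) there. We also have
$$w(X)\ge c\,w(P)\,\delta(P)^{n-1}G(X,P)\qquad\text{for }X\in\Omega\setminus B_P.\tag{4.2}$$
This holds on $\partial B_P$ by Harnack's inequality and (2.3), and then outside $B_P$ by the maximum principle.

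Put $\ell=c_0d/(10N)\in(0,\infty]$, with $N$ from (III). Level sets of $\delta$ are understood as subsets of $\Omega$.

**Lemma 4.** $\ \sup_\Omega\mathcal G(V\mathbf 1_{\{\delta<2\ell\}})\le C\kappa$.

*Proof.* It suffices to bound $m=\sup\mathcal G(V\mathbf 1_S)$ for nonempty compact $S\subset\{\delta<2\ell\}$. By (II) and the maximum principle, $m$ is finite and is attained at some $X\in S$. Choose $x\in\partial\Omega$ with $|X-x|=\delta(X)$, and put
$$r=N\delta(X),\qquad B'=B(x,r),\qquad\Delta=\Delta(x,5r/c_0),\qquad P=X_\Delta .$$
Since $5r/c_0<d$, the pair $(\Delta,B')$ is admissible in the definition of $\kappa$. By (III), $\mathcal G(V\mathbf 1_{S\setminus B'})(X)\le m/2$. Hence
$$m\le2\int_{B'\cap\Omega}G_0(X,Y)V(Y)\,dY .$$

We now replace $X$ by $P$. By (4.1) for $L_0^\top$, we have $G_0(P,\cdot)\ge c\,\delta(X)^{1-n}$ on $\overline{B_X}$. So (2.3) and the maximum principle give $G_0(X,\cdot)\le CG_0(P,\cdot)$ outside $B_X$; the pole at $P$ has the favourable sign. Also $V\le\varrho^2/\delta^2$.

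For $Y,Z\in B_X$ we have $B_Y\subset B(Z,\delta(Z)/2)$. Therefore
$$\int_{B_X}G_0(X,Y)V(Y)\,dY\le C\inf_{B_X}\varrho^2\le C\int_{B_X}G_0(P,Y)\frac{\varrho(Y)^2}{\delta(Y)^2}\,dY .$$
Since $B_X\subset B'$ and $\omega_0^P(\partial\Omega)\le1$, the two estimates give
$$m\le C\int_{B'\cap\Omega}G_0(P,Y)\frac{\varrho(Y)^2}{\delta(Y)^2}\,dY\le C\kappa.\tag{4.3}$$
$\square$

Define $\tilde A=A$ on $\{\delta<\ell\}$ and $\tilde A=A_0$ elsewhere. Let $\tilde\omega$ be the elliptic measure of $\tilde L=-\operatorname{div}\tilde A\nabla$.

**Lemma 5.** *If $\delta(X)\le d$, then $\omega^X\le C\tilde\omega^X$.*

*Proof.* If $d=\infty$, then $\tilde L=L$. So let $d<\infty$. Let $u,\tilde u$ be the solutions for $L,\tilde L$ with the same continuous data $f\ge0$, and put $m=\sup_{\{\delta\ge\ell\}}u$.

In $\{\delta<\ell\}$ the function $u-\tilde u$ is an $L$-solution vanishing on $\partial\Omega$. It is at most $m$ there by the maximum principle. By (III), it is at most $m/2$ on $\{\delta=\ell/N\}$. The maximum principle in $\{\delta>\ell/N\}$ now gives
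$$m\le\sup_{\{\delta=\ell/N\}}u\le\frac m2+\sup_{\{\delta=\ell/N\}}\tilde u .$$
Since $\ell\approx d$, (4.1) yields $u\le m\le C\tilde u$ on $\{\ell\le\delta\le d\}$, where we take $C\ge1$. The maximum principle extends $u\le C\tilde u$ to $\{\delta<\ell\}$. $\square$

The last lemma is the change of pole formula, which goes back to [CFMS] and [JK]. It concerns a single operator. The proof is a version of the usual Carleson estimate and box argument; compare [Ai].

**Lemma 6.** *Let $\Delta$ and $X_0$ be as in (1.1). Then $\omega^{X_\Delta}(\Delta)\ge c$, and*
$$\frac{\omega^{X_0}(F)}{\omega^{X_0}(\Delta)}\approx\omega^{X_\Delta}(F)\qquad\text{for all Borel }F\subset\Delta .$$
*The same holds for $\omega_0$.*

*Proof.* Translate and rescale so that $\Delta=\Delta(0,1)$, and let $P=X_\Delta$. Let $w=\int f\,d\omega^{(\cdot)}$ with $0\le f\in C_c(\Delta)$.

First choose $f\le1$ with $f=1$ on $\Delta(0,\frac12)$. Applying (III) to $1-w$ gives $w\ge\frac12$ at the corkscrew point of $\Delta(0,\frac1{2N})$. By (4.1), $\omega^P(\Delta)\ge c$.

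It now suffices to find $\lambda>0$, independent of $f$, with $w(X_0)\approx\lambda w(P)$. For then $\omega^{X_0}\approx\lambda\omega^P$ on $\Delta$, and in particular $\lambda\approx\omega^{X_0}(\Delta)$.

If $|X_0|<3$, then $\lambda=1$ works by (4.1), because $\delta(X_0),\delta(P)\ge c_0$. If $|X_0|\ge3$, take $\lambda=G(X_0,P)$. The lower bound is (4.2). For the upper bound we may assume $w(P)=1$. Put $D_t=\{Y\in\Omega:|Y|\ge t\}$. We must show that $w\le C\,G(\cdot,P)$ on $D_3$.

Let $1<t<t'<3$ with $t'-t=\frac1{j(j+1)}$, $j\ge1$. Let $v=w-\mu G(\cdot,P)$ for a constant $\mu\ge0$, and suppose $v\le m$ on $D_t$ with $m\ge0$. Then
$$\sup_{D_{t'}}v\le\max\Big\{\frac m2,\ \sup_Sv\Big\},\qquad S=\Big\{Y\in\Omega:|Y|=t',\ \delta(Y)\ge\frac{t'-t}{2N}\Big\}.\tag{4.4}$$
Indeed, if $Y\in\Omega\setminus S$ and $|Y|=t'$, apply (III) in the ball of radius $(t'-t)/2$ about a boundary point nearest to $Y$. This gives $v(Y)\le m/2$, and the maximum principle gives (4.4). Moreover, by (4.1),
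$$w\le C_2\,j^{2\beta}\quad\text{and}\quad G(\cdot,P)\ge C_2^{-1}j^{-2\beta}\qquad\text{on }S.$$

We use (4.4) twice. First take $\mu=0$ and the radii $1+1/j$. The numbers $m_j=\sup_{D_{1+1/j}}w$ are bounded by $\sup f$ and satisfy $m_j\le\frac12m_{j+1}+C_2j^{2\beta}$. Hence
$$m_1\le C_2\sum_{j\ge1}2^{1-j}j^{2\beta}\le C.$$

Next take the radii $3-1/j$. Put $\mu_1=0$ and $\mu_{j+1}=\mu_j+C_2\,j^{2\beta}2^{1-j}m_1$. We claim that
$$w-\mu_jG(\cdot,P)\le2^{1-j}m_1\quad\text{on }D_{3-1/j}.$$
This is clear for $j=1$. If it holds for $j$, then $v=w-\mu_{j+1}G(\cdot,P)$ obeys the same bound and is nonpositive on $S$. So (4.4) gives the claim for $j+1$. Since $\sup_j\mu_j\le C$, letting $j\to\infty$ gives $w\le C\,G(\cdot,P)$ on $D_3$. $\square$

*Proof of Theorem 1.* The function $\tilde V$ associated with the pair $(\tilde L,L_0)$ is at most $V\mathbf 1_{\{\delta<2\ell\}}$. By Lemma 4, $\sup\mathcal G\tilde V\le C\kappa$. So if $\kappa\le c\,\theta(p)$ with $c$ small enough, Theorem 2 applies to $(\tilde L,L_0)$. Together with Lemma 5, it gives
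$$\omega^X\ll\omega_0^X,\qquad\|k^X\|_{L^p(\omega_0^X)}\le C$$
at every corkscrew point $X$.

Let $\Delta$ and $X_0$ be as in (1.1). By Lemma 6 for both operators, on $\Delta$ we have
$$\frac{\omega_0^{X_0}}{\omega_0^{X_0}(\Delta)}\approx\omega_0^{X_\Delta},\qquad k^{X_0}\approx\frac{\omega^{X_0}(\Delta)}{\omega_0^{X_0}(\Delta)}\,k^{X_\Delta}\quad\omega_0\text{-a.e.}$$
The left side of (1.1) is therefore at most
$$C\,\frac{\omega^{X_0}(\Delta)}{\omega_0^{X_0}(\Delta)}\,\|k^{X_\Delta}\|_{L^p(\omega_0^{X_\Delta})}\le C\,\frac{\omega^{X_0}(\Delta)}{\omega_0^{X_0}(\Delta)}.\qquad\square$$

**Remark.** The area-integral version, [AHMT, Theorem 1.10], follows as well. For $\alpha>0$ put
$$T_Y=\{z\in\partial\Omega:|Y-z|<(1+\alpha)\delta(Y)\},\qquad\mathcal A_\alpha(z)^2=\int_{\{Y:\,z\in T_Y\}}\frac{\varrho(Y)^2}{\delta(Y)^{n+1}}\,dY .$$
We used $\kappa$ only to bound the integral in (4.3). For $Y\in B'\cap\Omega$, the set $T_Y$ contains a surface ball of radius $\min(\alpha,1)\delta(Y)$. So $\omega_0^Y(T_Y)\ge c_\alpha$ by Lemma 6 and (4.1). Since $P\notin B_Y$, (4.2) gives $G_0(P,Y)\le C_\alpha\,\delta(Y)^{1-n}\omega_0^P(T_Y)$. By Fubini's theorem, the integral in (4.3) is at most $C_\alpha\int\mathcal A_\alpha^2\,d\omega_0^P$. Thus Theorem 1 also holds with $\kappa$ replaced by $C_\alpha\|\mathcal A_\alpha\|^2_{L^\infty(\omega_0)}$.
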